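\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Hit}{\mathrm{Hit}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Uf}{\mathfrak{U}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\fb}{\mathbf{f}}
\newcommand{\ws}{\mathsf{w}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

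\title{Hitchin components for cone surfaces and primitive stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\Sigma$ be a closed aspherical surface with finitely many points removed. We construct a Hitchin component in every relative $\PGL(n,\R)$-character variety of $\Sigma$ whose peripheral eigenvalues are distinct and avoid the negative real axis, and we prove that it is a cell. If these eigenvalues have non-negative real part, then every representation in the component is Borel Anosov along all simple closed geodesics, and the mapping class group acts properly. As an application, for all $n,d\geq 2$ we obtain entire components that consist of non-discrete primitive stable representations from $F_d$ to $\PGL(n,\R)$. We also answer a question of Kim, Tan and Zhang.
\end{abstract}

\tableofcontents

\section{Introduction}

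Higher Teichm\"uller theory grew out of a theorem of Hitchin \cite{Hit}. If $S$ is a closed orientable surface of genus at least two, then the deformations of the Fuchsian representations form a connected component of $\Hom(\pi_1(S),\PGL(n,\R))/\PGL(n,\R)$, and this component is a cell. Labourie \cite{Lab,Lab2} and Fock and Goncharov \cite{FG} later found that its points behave like holonomies of hyperbolic structures. They are Borel Anosov, hence discrete and faithful, and the mapping class group acts properly on them. The theory has since been carried over to surfaces with geodesic boundary \cite{LM}, to surfaces with cusps \cite{CZZ}, and to orbifolds \cite{ALS}. In all of these settings the representations have discrete image.

When $n=2$, discreteness is not essential. The holonomy of a hyperbolic surface with an irrational cone angle is not discrete, and yet much of Teichm\"uller theory survives. For the once-punctured torus, Goldman \cite{Gol} proved that the holonomies with a given cone angle $\theta<2\pi$ fill out contractible components of the relative character variety, on which the mapping class group acts properly. See \cite{GMST,Mon,TWZ} for related results on other surfaces. A dynamical explanation for such behavior is given by the notion of primitive stability, due to Minsky \cite{Min}. It asks a representation of the free group $F_d$ to be Anosov only along the axes of primitive elements. Primitive stable representations form a domain of discontinuity for $\Out(F_d)$, in higher rank as well \cite{GGKW,KK}.

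Much less is known when $n\geq 3$. Kim and Kim \cite{KK} showed that the positive representations of an orientable surface with one boundary component are primitive stable. These are discrete, and non-discrete examples arise by perturbing them or by perturbing rank one examples, as in \cite{CV}. Kim, Tan and Zhang \cite{KTZ} used positivity to find an explicit sufficient condition for primitive stability in the case of $F_2$, and they pointed to free groups of larger rank as the harder problem. The goal of this paper is to show that the Teichm\"uller theory of cone surfaces has a counterpart for every $n$. In particular, we show that in every rank $d$, non-discrete primitive stable representations occupy entire components of relative character varieties.

\subsection{Hitchin components for cone surfaces}

Let $V=\R^n$ with $n\geq 2$. Let $\Sigma$ be obtained by removing $m\geq 1$ points from a closed connected surface, orientable or not, which is neither the sphere nor the projective plane. Let $\Gamma=\pi_1(\Sigma)$, and let $\delta_1,\dots,\delta_m\in\Gamma$ be simple loops around the punctures. We write $\Mod(\Sigma)$ for the group of mapping classes that preserve the conjugacy class of each $\delta_j$. A representation $\Gamma\to\PGL(V)$ is \emph{Fuchsian} if it is conjugate to the composition of the holonomy of a complete, finite area hyperbolic metric on $\Sigma$ with the $(n-1)$-th symmetric power $\PGL(2,\R)\to\PGL(V)$.

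A \emph{peripheral polynomial} is a monic real polynomial $f$ of degree $n$ whose roots are distinct, have product $1$, and lie outside $(-\infty,0]$. It is \emph{narrow} if all of its roots have non-negative real part. When $n=2$, a cone point of angle $\theta\in(0,2\pi)$ corresponds to the roots $e^{\pm i\theta/2}$, and narrow means $\theta\leq\pi$. For $t\in[0,1]$, let $f^{(t)}$ be obtained by replacing each root $\lambda$ with the principal power $\lambda^t$. Thus $f^{(0)}=(x-1)^n$, while $f^{(t)}$ is a peripheral polynomial for $t>0$.

Let $\fb=(f_1,\dots,f_m)$ be a tuple of peripheral polynomials. The \emph{relative character variety} $\Xc(\Sigma,\fb)$ is the space of conjugacy classes of representations $\rho:\Gamma\to\PGL(V)$ such that each $\rho(\delta_j)$ has a lift to $\SL(V)$ with characteristic polynomial $f_j$.

\begin{definition}\label{def: Hitchin}
A representation $\rho:\Gamma\to\PGL(V)$ is \emph{$\fb$-Hitchin} if there is a path $(\rho_t)_{t\in[0,1]}$ from a Fuchsian representation to $\rho$ such that for each $j$, the path $\rho_t(\delta_j)$ has a continuous lift to $\SL(V)$ with characteristic polynomial $f_j^{(t)}$. The conjugacy classes of $\fb$-Hitchin representations form a subset $\Hit(\Sigma,\fb)\subset\Xc(\Sigma,\fb)$.
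\end{definition}

This subset is $\Mod(\Sigma)$-invariant by definition, but it is not obviously non-empty.

\begin{theorem}[Theorem \ref{thm: component}]\label{thm: component intro}
For every $\fb$, the set $\Hit(\Sigma,\fb)$ is a connected component of $\Xc(\Sigma,\fb)$. It is homeomorphic to a real vector space of dimension $|\chi(\Sigma)|(n^2-1)-m(n-1)$.
\end{theorem}

Components of Hitchin type for punctured surfaces have also been studied using parabolic Higgs bundles \cite{BAG,KSZ,Mon}. Our description is of a different kind, and it gives control on the dynamics of every representation in the component.

To state this, fix a complete, finite area hyperbolic metric on $\Sigma$. We call a hyperbolic element $w\in\Gamma$ \emph{shallow} if its axis $\ell\subset\Hb^2$ does not cross $\delta\cdot\ell$ for any conjugate $\delta$ of any $\delta_j$. Informally, the closed geodesic of $w$ never makes a full loop around a cusp. Elements that represent simple closed geodesics are shallow. Fix also a free basis of $\Gamma$, and let $d_\Gamma$ be the metric on the Cayley tree. Denote the singular values of a matrix by $\sigma_1\geq\dots\geq\sigma_n$. We say that $\rho$ is \emph{(Borel) Anosov along} a subset $W\subset\Gamma$ if there are $\kappa,\kappa'>0$ such that
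\begin{equation}\label{eqn: gap}
\log\frac{\sigma_k}{\sigma_{k+1}}\big(\rho(\eta^{-1}\eta')\big)\geq\kappa\, d_\Gamma(\eta,\eta')-\kappa'
\end{equation}
for all $k=1,\dots,n-1$, all $w\in W$, and all vertices $\eta,\eta'$ on the axis of $w$ in the Cayley tree. Conditions of this type are studied in \cite{KTZ,TW,Wan}. Our main theorem is the following.

\begin{theorem}[Theorem \ref{thm: Anosov}]\label{thm: Anosov intro}
Suppose that $f_1,\dots,f_m$ are narrow. Then every $\fb$-Hitchin representation is Anosov along the shallow elements of $\Gamma$, and $\Mod(\Sigma)$ acts properly discontinuously on $\Hit(\Sigma,\fb)$.
\end{theorem}

If the roots of some $f_j$ have modulus $1$ and are not all roots of unity, then no representation in $\Hit(\Sigma,\fb)$ is discrete. To our knowledge, these are the first components in higher rank that consist of non-discrete representations and on which the mapping class group acts properly. They should be contrasted with the compact components found for punctured spheres by Deroin--Tholozan \cite{DT} and Tholozan--Toulisse \cite{TT}.

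\subsection{Application to primitive stable representations}

An element of $F_d$ is \emph{primitive} if it belongs to a free basis. A representation $F_d\to\PGL(V)$ is \emph{(Borel) primitive stable} if it is Anosov along the primitive elements.

\begin{theorem}[Theorem \ref{thm: primitive}]\label{thm: primitive intro}
Suppose that $\Sigma$ has one puncture, and let $f$ be a peripheral polynomial. If $f$ is narrow, or if $\Sigma$ is the once-punctured torus, then every $f$-Hitchin representation is primitive stable.
\end{theorem}

For the torus, Theorems \ref{thm: component intro} and \ref{thm: primitive intro} extend Goldman's theorem to all $n$, in the full range of cone angles. Since every $F_d$ with $d\geq 2$ is the fundamental group of some $\Sigma$ with one puncture, we also obtain the following.

\begin{corollary}\label{cor: intro}
For all $n,d\geq 2$, there is a relative character variety of representations $F_d\to\PGL(n,\R)$ with a connected component that consists entirely of non-discrete, primitive stable representations. This component is a cell of dimension $(d-1)(n^2-1)-(n-1)$.
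\end{corollary}

For odd $d$ the surface is non-orientable, so when $n=2$ these examples do not lie in $\PSL(2,\R)$. We do not know whether the narrowness assumption in Theorem \ref{thm: primitive intro} can be removed for surfaces other than the torus.

Kim, Tan and Zhang considered another way to extend Goldman's theorem, in which the generators are only required to have crossing axes. Recall that $g\in\PGL(V)$ is \emph{loxodromic} if its eigenvalues have distinct moduli, and \emph{positive loxodromic} if they also have the same sign. We write $g_+$ and $g_-$ for its attracting and repelling flags. By \cite[Theorem 1.7]{KTZ}, if $a,b\in\PGL(3,\R)$ are positive loxodromic and $(b_-,a_+,b_+,a_-)$ is a positive quadruple of flags, then $a$ and $b$ define a primitive stable representation of $F_2$. They left open whether this holds for $n\geq 4$. It does not.

\begin{theorem}[Theorem \ref{thm: counterexample}]\label{thm: counterexample intro}
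For every $n\geq 4$, there are positive loxodromic $a,b\in\PGL(V)$ such that $(b_-,a_+,b_+,a_-)$ is positive and $ab$ is not loxodromic.
\end{theorem}

\subsection{Proof of Theorems \ref{thm: component intro} and \ref{thm: Anosov intro}}

Fock--Goncharov coordinates require an invariant real flag at each puncture, and a matrix with non-real eigenvalues has none. We replace this flag with a factorization of a difference operator. Cut $\Sigma$ into pairs of pants, each with at most one puncture. Suppose that the holonomies of two boundary curves of a pair of pants are an upper triangular matrix $A$ and a lower triangular matrix $B$. Together, $A$ and $B$ form a periodic difference operator $L$ of order $n$, and the holonomy of the third boundary is the monodromy of $L$. We require $L$ to be a product of operators of order one and two that satisfy a definiteness condition, with one factor for each real irreducible factor of $f$.

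Such factorizations are easy to parameterize, and they cannot degenerate unless a root of $f$ becomes negative. This leads to Theorem \ref{thm: component intro}. If $f$ has non-real roots, then the infinite matrix $L$ is not totally non-negative, but its windows of bounded size are. For constant coefficients, this phenomenon goes back to Schoenberg \cite{Sch}. When $f$ is narrow, the windows are long enough to cover one turn around the puncture, which is all that a shallow geodesic requires. The holonomy along such a geodesic is then a product of totally non-negative matrices from a finite list, and this leads to Theorem \ref{thm: Anosov intro}.

The gluing of pants and the spiraling laminations follow Bonahon--Dreyer \cite{BD}. For $n=2$, ideal polygons enclosing orbifold points were used by Chekhov--Shapiro \cite{CS}. The passage from positivity along selected paths to singular value gaps follows the strategy of \cite{BT,KTZ}, and the use of Whitehead's lemma to keep primitive elements out of a cusp is due to Minsky \cite{Min}.

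\subsection{Organization of paper}

Section \ref{sec: flags} contains background on positivity and two lemmas about orbits of flags. In Section \ref{sec: pants} we study difference operators and pairs of pants. Theorems \ref{thm: component intro} and \ref{thm: Anosov intro} are proved in Sections \ref{sec: component} and \ref{sec: Anosov}. Section \ref{sec: primitive} treats primitive stability and gives explicit examples, and the appendix contains the proof of Theorem \ref{thm: counterexample intro}.

\section{Positive flags}\label{sec: flags}

In this section we collect the standard facts about positivity that we need. We then prove Lemma \ref{lem: collar}, which will prevent the curves of a pants decomposition from degenerating.

\subsection{Total positivity}

A matrix is \emph{totally positive} if all of its minors are positive, and \emph{totally non-negative} if they are all non-negative. An upper triangular matrix is \emph{positive upper triangular} if all minors that do not vanish identically on upper triangular matrices are positive. We define \emph{positive lower triangular} matrices in the same way. The unipotent matrices of these two kinds form semigroups $U_{>0}$ and $U^-_{>0}$. We use the same terms for the images of such matrices in $\PGL(V)$.

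Let $S=\diag(1,-1,1,\dots)$, and let $\Omega$ be obtained from $S$ by reversing the order of the rows. Note that $\Omega^T=\Omega^{-1}=\pm\Omega$. We use the following facts; see \cite{And} for the first two.
\begin{itemize}
\item[(T1)] The totally positive matrices are the products of a positive upper and a positive lower triangular matrix, in either order. A product of invertible totally non-negative matrices is totally positive if one factor is totally positive, or if one factor is positive upper triangular and another is positive lower triangular.
\item[(T2)] The map $g\mapsto Sg^{-1}S$ preserves each of the above classes of invertible matrices.
\item[(T3)] Let $X$ be an $l\times n$ matrix with $l\geq n$, and let $X_0$ consist of its first $n$ rows. If all maximal minors of $(\mathrm{Id}_l\,|\,X)$ are positive, then $\Omega X_0$ or $-\Omega X_0$ is totally positive.
\end{itemize}
To see (T3), expand along the columns of $\mathrm{Id}_l$. This shows that a $k\times k$ minor of $X$ with rows $i_1,\dots,i_k$ has sign $(-1)^{kl+k(k-1)/2+i_1+\dots+i_k}$.

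\subsection{Positive tuples and diamonds}

For a complete flag $H$ in $V$, let $H^{(k)}$ be its $k$-dimensional subspace. Let $E_+$ and $E_-$ be the flags defined by the ordered bases $(e_1,\dots,e_n)$ and $(e_n,\dots,e_1)$. A tuple of at least three flags is \emph{positive} if it is a $\PGL(V)$-translate of
\[(E_-,\ u_1E_-,\ u_1u_2E_-,\ \dots,\ u_1\cdots u_lE_-,\ E_+)\]
with $u_i\in U_{>0}$. A sequence $(H_j)_{j\in\Z}$ is \emph{positive} if all of its finite subtuples are. For example, if $A$ is positive upper triangular and $B$ is positive lower triangular, then $(A^jE_-)_j$ and $(B^jE_+)_j$ are positive sequences. Set
\[\Uf_+:=U_{>0}\cdot E_-=U^-_{>0}\cdot E_+,\qquad \Uf_-:=S\cdot\Uf_+=U_{>0}^{-1}\cdot E_-=(U^-_{>0})^{-1}\cdot E_+.\]
For $g\in\PGL(V)$, the open set $g\Uf_+$ is a \emph{diamond with endpoints} $gE_+$ and $gE_-$, and $g\Uf_-$ is its \emph{opposite}. The following properties are standard; see \cite{Lus}, \cite{FG} and \cite[Section 3]{KTZ}.
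\begin{itemize}
\item[(P1)] Positive tuples are in general position. Positivity is preserved by cyclic permutations, by reversal, and by passing to subtuples.
\item[(P2)] There are $2^{n-1}$ diamonds with endpoints $E_\pm$. They are disjoint, and the diagonal group permutes them transitively, with the positive diagonal group as stabilizer. If $(H,K_1,\dots,K_k,H')$ and $(H',K_1',\dots,K_l',H)$ are positive, then the $K_i$ lie in one diamond with endpoints $H,H'$, and so do the $K'_i$. The tuple $(H,K_1,\dots,K_k,H',K_1',\dots,K_l')$ is positive if and only if these two diamonds are opposite.
\item[(P3)] Positivity is an open and closed condition on tuples of pairwise transverse flags.
\item[(P4)] If $(H_1,H_2,K,H_3,H_4)$ is positive, then the closure of the diamond with endpoints $H_2,H_3$ containing $K$ lies in the diamond with endpoints $H_1,H_4$ containing $K$.
\item[(P5)] If $(H_1,\dots,H_j,K)$ is positive for all $j\geq 2$, then $(H_j)_{j\geq 1}$ converges.
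\end{itemize}

Observe that $\Omega$ exchanges $E_+$ with $E_-$, and $\Uf_+$ with $\Uf_-$. If $M$ is totally positive, then $ME_\pm\in\Uf_+$ by (T1) and $M^{-1}E_\pm\in\Uf_-$ by (T2). Hence for $X\in\PGL(V)$ and all choices of signs,
\begin{equation}\label{eqn: sides}
\begin{aligned}
\Omega X\text{ is totally positive}&\ \Longrightarrow\ X^{\pm1}E_\pm\in\Uf_-,\\
X\Omega\text{ is totally positive}&\ \Longrightarrow\ X^{\pm1}E_\pm\in\Uf_+.
\end{aligned}
\end{equation}

\subsection{Positive orbits}

\begin{lemma}\label{lem: orbit}
Let $(H_j)_{j\in\Z}$ be a positive sequence, and suppose that $gH_j=H_{j+l}$ for some $g\in\PGL(V)$, some $l\geq1$, and all $j$.
\begin{enumerate}
\item The line $H_0^{(1)}$ is spanned by a cyclic vector for $g$.
\item The limit $H_\infty=\lim_{j\to\infty}H_j$ exists, it is fixed by $g$, and $(H_j,\dots,H_k,H_\infty)$ is positive for all $j<k$.
\item If $g$ is loxodromic, then $H_\infty=g_+$, and $(g_-,H_j,\dots,H_k,g_+)$ is positive for all $j\leq k$.
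\end{enumerate}
\end{lemma}

\begin{proof}
Proof of (1). The flags $H_0,gH_0,\dots,g^{n-1}H_0$ are in general position.

Proof of (2). The limit exists by (P5), and $g$ fixes it. It lies in the closure of the diamond with endpoints $H_{k+1},H_{j-1}$ containing $H_{k+2}$. Now apply (P4) and (P2).

Proof of (3). Choose a flag $K$ that is transverse to $g_\pm$ and such that $(H_0,K,H_1,H_2)$ is positive. By (P2), the sequence stays positive when we insert all the flags $g^jK$. Thus its limits in the two directions are $g_\pm$. By (2), applied in both directions, the flags $g_-,H_j,\dots,H_k,g_+$ are pairwise transverse. They are a limit of positive tuples, so (P3) applies.
\end{proof}

\begin{lemma}\label{lem: collar}
Let $g_i\to g$ in $\PGL(V)$, and let $H_i\to H$ and $H_i'\to H'$ be convergent sequences of flags. Suppose that the $g_i$-orbits of $H_i$ and $H_i'$, and the $g$-orbits of $H$ and $H'$, are positive sequences. If $g_i$ is positive loxodromic and $((g_i)_-,H_i,(g_i)_+,H_i')$ is positive for all $i$, then $g$ is positive loxodromic and $(g_-,H,g_+,H')$ is positive.
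\end{lemma}

\begin{proof}
After taking a subsequence, $(g_i)_+$ converges to a flag $K$, which is fixed by $g$. By Lemma \ref{lem: orbit}, the tuple $(g_i^{-1}H_i,H_i,g_iH_i,g_i^2H_i,(g_i)_+)$ is positive. Its first four entries converge to a positive quadruple, so (P4) implies that $(H,gH,K)$ is positive. In the same way, $(H',gH',K)$ is positive.

Fix $k\in\{1,\dots,n-1\}$, and consider the affine line
\[\mathbb A_K:=\mathbb P(K^{(k+1)}/K^{(k-1)})\setminus\{K^{(k)}/K^{(k-1)}\}.\]
A flag $K'$ transverse to $K$ determines a point $\pi_K(K')\in\mathbb A_K$, namely the image of $K'^{(n-k)}\cap K^{(k+1)}$. When $K=E_+$ and $u$ is upper unipotent, $\pi_K(uE_-)$ is the entry $u_{k,k+1}$, which is additive in $u$. So the projections of a positive tuple ending with $K$ are strictly monotone.

By Lemma \ref{lem: orbit} and (P2), the tuple $(g_iH_i',H_i',(g_i)_-,H_i,g_iH_i,(g_i)_+)$ is positive. Therefore $g_i$ moves the projections of $H_i$ and $H_i'$ to $\mathbb A_{(g_i)_+}$ in opposite directions. By the first paragraph, $g$ fixes neither $\pi_K(H)$ nor $\pi_K(H')$. It follows that $g$ moves these points in opposite directions, so it does not act on $\mathbb A_K$ as a translation. This means that the limits of the $k$-th and $(k+1)$-th eigenvalues of $g_i$ are different. Hence $g$ is positive loxodromic, and $(g_i)_\pm\to g_\pm$. By Lemma \ref{lem: orbit}(3), each of $H$ and $H'$ lies in a diamond with endpoints $g_\pm$, and these diamonds are opposite by continuity.
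\end{proof}

\section{Difference operators and pairs of pants}\label{sec: pants}

The goal of this section is to construct the building blocks of Hitchin representations. Their positivity properties are stated in Proposition \ref{prop: positivity}, and their deformation theory in Proposition \ref{prop: pants}.

\subsection{Periodic operators}\label{sec: periodic}

Let $T$ be the shift on real sequences $y=(y_i)_{i\in\Z}$, given by $(Ty)_i=y_{i+1}$. A \emph{periodic operator of order $d$} is an operator $L=\sum_{k=0}^d\ell_kT^k$, where the $\ell_k$ are $n$-periodic sequences acting by multiplication, and $\ell_0$ and $\ell_d$ are nowhere zero. We call $\ell_d$ the \emph{top coefficient}, and say that $L$ is \emph{normalized} if $\ell_0=1$.

Such an operator is surjective, and any $d$ consecutive terms of a sequence are coordinates on $\ker L$. The \emph{monodromy} of $L$ is the restriction of $(-T)^{-n}$ to $\ker L$, and we denote its characteristic polynomial by $f_L$. The exact sequence $0\to\ker L'\to\ker LL'\to\ker L\to0$ shows that
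\[f_{LL'}=f_Lf_{L'}.\]

Conversely, a $T^n$-invariant space of sequences on which any $d$ consecutive terms are coordinates is the kernel of a unique normalized periodic operator of order $d$. Also, if $\ker R'\subset\ker R$, then division with remainder gives $R=R''R'$ for a unique periodic operator $R''$. Both of these constructions are continuous.

Now let $L$ have order $n$, and view it as a matrix $(L_{i,j})_{i,j\in\Z}$. Define the $n\times n$ matrices
\[A=(L_{i,j})_{1\leq i,j\leq n},\qquad B=(L_{i,j+n})_{1\leq i,j\leq n},\qquad C=(-1)^{n-1}A^{-1}B.\]
The map $L\mapsto(A,B)$ is a bijection onto the pairs consisting of an invertible upper triangular and an invertible lower triangular matrix. In the coordinates $y_1,\dots,y_n$, the monodromy of $L$ is $C$.

\subsection{Admissible operators}

A periodic operator $1+pT$ is \emph{admissible} if $p_i>0$ for all $i$. Its polynomial is $x-p_1\cdots p_n$.

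Next, let $L=1+pT+qT^2$ be a periodic operator with $q_i>0$ for all $i$. Then $f_L=x^2-\tau x+Q$, where $Q=q_1\cdots q_n$. Let $J$ be the symmetric operator
\[(Jw)_i=p_iw_i-\sqrt{q_{i-1}}\,w_{i-1}-\sqrt{q_i}\,w_{i+1}.\]
A rescaling of the terms $y_{i+1}$ turns the equation $Ly=0$ into $Jw=0$. For $\varphi\in\R$, let $J_\varphi$ be the restriction of $J$ to the complex sequences with $T^nw=e^{\sqrt{-1}\varphi}w$. This is a Hermitian $n\times n$ matrix, and the classical formula for the Floquet discriminant \cite[Chapter 7]{Tes} reads
\begin{equation}\label{eqn: Floquet}
\det J_\varphi=\tau-2\sqrt Q\cos\varphi.
\end{equation}
We say that $L$ is \emph{admissible} if $J_\pi$ is positive definite.

\begin{lemma}\label{lem: order two}
Let $L=1+pT+qT^2$ be as above.
\begin{enumerate}
\item If $L$ is admissible, then $p$ is positive and $f_L$ has no root in $(-\infty,0]$. Among operators for which $f_L$ has no such root, admissibility is an open and closed condition.
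\item Let $p$ and $q$ be positive, and let $\tau_0>-2\sqrt Q$. There is a unique $s>0$ such that $1+spT+qT^2$ is admissible with polynomial $x^2-\tau_0x+Q$, and $s$ is continuous in $(p,q,\tau_0)$.
\item A product of two admissible operators of order one is admissible.
\item Suppose that $L$ is admissible, and let $I\subset\Z$ be a finite interval. Assume that $|I|\leq n-1$, or that $\tau\geq0$ and $|I|\leq 2n-2$, or that the roots of $f_L$ are positive. Then there are positive sequences $u,v$, not necessarily periodic, such that
\[(1+uT)(1+vT)=1+p'T+qT^2\quad\text{with }p'_i=p_i\text{ for all }i\in I.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Proof of (1). The $p_i$ are the diagonal entries of $J_\pi$. By \eqref{eqn: Floquet}, $f_L$ has no root in $(-\infty,0]$ if and only if $\det J_\pi>0$. Positive definiteness is an open and closed condition on invertible Hermitian matrices.

Proof of (2). The matrix $J_\pi$ of this operator has the form $s\,\diag(p)-K$, where $K$ is symmetric with zero diagonal. So its determinant is $p_1\cdots p_n\prod_k(s-s_k)$, where the $s_k$ are real with sum zero. The matrix is positive definite exactly when $s>\max_k s_k$, and on this interval the determinant increases from $0$ to $\infty$ with positive derivative. Apply \eqref{eqn: Floquet}.

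Proof of (3). The coefficients of $(1+uT)(1+vT)$ are
\begin{equation}\label{eqn: uv}
p_i=u_i+v_i,\qquad q_i=u_iv_{i+1}.
\end{equation}
Hence $\langle J_\pi w,w\rangle=\sum_{i=1}^n|\sqrt{u_i}\,w_i-\sqrt{v_{i+1}}\,w_{i+1}|^2$. Since $w_{n+1}=-w_1$, this vanishes only for $w=0$.

Proof of (4). We first show that the principal submatrix $J_I$ of $J$ is positive definite. If $|I|\leq n-1$, then $J_I$ is a restriction of the form $J_\pi$. For the other two cases, it suffices to show that if $k\geq 2$ and $\tau\geq2\sqrt Q\cos(\pi/k)$, then $J_I$ is positive definite whenever $|I|\leq kn-2$.

By \eqref{eqn: Floquet} and continuity, $J_\varphi$ is positive semi-definite for $\pi/k\leq\varphi\leq2\pi-\pi/k$. The restriction of $J$ to the sequences with $T^{kn}w=-w$ is the orthogonal sum of the $J_\varphi$ with $\varphi=\pi/k,3\pi/k,\dots,(2k-1)\pi/k$. Therefore $J_{I'}$ is positive semi-definite whenever $|I'|\leq kn-1$. Let $I'$ be obtained by adding one point to the right of $I$. A null vector of $J_I$, extended by zero, is then a null vector of $J_{I'}$. The three-term recurrence forces it to vanish, so $J_I$ is positive definite.

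Write $I=\{1,\dots,N\}$. Given $v_1$, solve \eqref{eqn: uv} recursively for $u_1,v_2,\dots,u_N,v_{N+1}$. When $v_1=0$, the $u_i$ are the ratios of consecutive leading principal minors of $J_I$, so they are positive. They remain positive for small $v_1>0$. Finally, choose the remaining terms to be positive and to satisfy $u_iv_{i+1}=q_i$.
\end{proof}

\begin{definition}
An \emph{admissible product} is a periodic operator of order $n$ together with a factorization
\[L=a\,L_1\cdots L_r,\]
where $a$ is a positive $n$-periodic sequence, and each $L_s$ is an admissible operator of order $d_s\in\{1,2\}$.
\end{definition}

Set $o_s=d_1+\dots+d_{s-1}$, and let $t^s$ be the top coefficient of $L_s$. The diagonal entries of $A$ are $a_1,\dots,a_n$, and those of $B$ are
\begin{equation}\label{eqn: b}
b_i=a_i\prod_{s=1}^r t^s_{i+o_s}.
\end{equation}

\subsection{Positivity of admissible products}

Given an admissible product $L$, define flags $H_j$ for $j\in\Z$ by
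\[H_0=E_-,\qquad H_1=E_+,\qquad H_{j+2}=C\cdot H_j.\]
Note that $H_2=A^{-1}E_-$ and $H_{-1}=B^{-1}E_+$.

\begin{proposition}\label{prop: positivity}
Let $L$ be an admissible product.
\begin{enumerate}
\item $A$ is positive upper triangular and $B$ is positive lower triangular.
\item If the roots of $f_L$ have non-negative real part, then $(H_j,H_{j+1},H_{j+2},H_{j+3})$ is positive for all $j$.
\item If the roots of $f_L$ are positive, then the sequence $(H_j)_{j\in\Z}$ is positive.
\end{enumerate}
\end{proposition}

\begin{proof}
Call an operator \emph{split} if it is the product of a positive sequence and $n$ operators $1+uT$ with $u$ positive, but not necessarily periodic. In a split operator, the minor with rows $i_1<\dots<i_k$ and columns $j_1<\dots<j_k$ is positive whenever
\begin{equation}\label{eqn: band}
0\leq j_l-i_l\leq n\quad\text{for all }l.
\end{equation}
Indeed, all terms in the Cauchy--Binet expansion are non-negative, and the term whose $\nu$-th intermediate index set is $\{\min(i_l+\nu,j_l)\}_l$ is positive.

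Suppose that $L_s=1+pT+qT^2$. By expanding the product, we see that $L_{i,j}$ can depend on $p_k$ only if
\begin{equation}\label{eqn: dependence}
i\leq k\leq i+o_s\quad\text{and}\quad j-n+o_s+1\leq k\leq j-1.
\end{equation}

Proof of (1). By \eqref{eqn: dependence}, $A$ involves $p_k$ only for $1\leq k\leq n-1$, and $B$ involves $p_k$ only for $o_s+2\leq k\leq o_s+n$. Both intervals have $n-1$ elements. Apply Lemma \ref{lem: order two}(4) to each factor of order two. We find that each of $A$ and $B$ is the corresponding submatrix of some split operator, and the claim follows from \eqref{eqn: band}.

Proof of (2) and (3). Take $l=1$ for (2), and let $l\geq1$ be arbitrary for (3). Let $R$ be the submatrix of $L$ with rows $1,\dots,ln$ and columns $1,\dots,(l+1)n$. Let $R'$ be the submatrix with rows $1,\dots,(l+1)n$ and columns $n+1,\dots,(l+1)n$. Thus
\[R=\begin{pmatrix}A&B&&\\&\ddots&\ddots&\\&&A&B\end{pmatrix},\qquad
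R'^{\,T}=\begin{pmatrix}B^T&A^T&&\\&\ddots&\ddots&\\&&B^T&A^T\end{pmatrix}.\]
If $l=1$, then \eqref{eqn: dependence} shows that $R$ involves $p_k$ only for $1\leq k\leq n+o_s$, and $R'$ only for $o_s+2\leq k\leq 2n-1$. Since $0\leq o_s\leq n-2$, these intervals have at most $2n-2$ elements. So in both (2) and (3), Lemma \ref{lem: order two}(4) shows that $R$ and $R'$ are submatrices of split operators. By \eqref{eqn: band}, all of their maximal minors are positive.

Multiply $R$ on the left by the inverse of the matrix formed by its first $ln$ columns. The result is $(\mathrm{Id}_{ln}\,|\,X)$, where the top block of $X$ is $\pm C^l$. By (T3), $\Omega C^l$ is totally positive in $\PGL(V)$. The same argument for $R'^{\,T}$ shows that $(AB^{-1})^l\Omega$ is totally positive. Now $C$ shifts the sequence $(H_j)$ by two, and $BA^{-1}$ shifts the sequence $(AH_j)$ by two. Since $(H_0,H_1)=(E_-,E_+)$ and $(AH_1,AH_2)=(E_+,E_-)$, we deduce from \eqref{eqn: sides} that
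\begin{equation}\label{eqn: in diamonds}
H_j\in\Uf_-\ \text{ for }j\neq0,1,\qquad AH_j\in\Uf_+\ \text{ for }j\neq1,2.
\end{equation}
In case (3) this holds for all such $j$, and in case (2) it holds at least for $-1\leq j\leq 3$.

Suppose that $H_j=u^{-1}E_-$ and $AH_j=u'E_-$ with $u,u'\in U_{>0}$. Then $A=u'Du$ with $D$ positive diagonal, so $(E_-,AH_j,AE_-,E_+)$ is positive. Applying $A^{-1}$ shows that $(H_0,H_1,H_2,H_j)$ is positive. Taking $j=3$ and $j=-1$, and translating by powers of $C$, proves (2).

In case (3), we have shown that $(H_0,H_1,H_2,H_j)$ is positive for all $j\neq0,1,2$. For $j\neq-1,0,1$, \eqref{eqn: in diamonds} gives $H_j\in\Uf_-$ and $BH_j=AH_{j+2}\in\Uf_+$. The same argument with lower triangular matrices then shows that $(H_{-1},H_0,H_1,H_j)$ is positive. Hence $(H_{i-1},H_i,H_{i+1},H_j)$ is positive whenever $|i-j|\geq2$. By (P2) and induction, every tuple $(H_i,H_{i+1},\dots,H_j)$ is positive.
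\end{proof}

\subsection{Admissible representations of a pair of pants}

Let $P$ be a pair of pants, and choose generators $\alpha,\beta$ of $\pi_1(P)$ such that $\alpha$, $\beta$ and $\delta:=\alpha^{-1}\beta$ represent its three ends. An admissible product $L$ defines a representation $\rho_L:\pi_1(P)\to\PGL(V)$ by $\rho_L(\alpha)=A$ and $\rho_L(\beta)=B$.

Fix $d_1,\dots,d_r\in\{1,2\}$ with sum $n$. A \emph{boundary datum} is a tuple $\mathbf d=(a,b,h_1,\dots,h_r)$ of the following kind.
\begin{itemize}
\item $a_1>\dots>a_n>0$ and $b_1>\dots>b_n>0$, and $\prod a_i=\prod b_i=1$.
\item Each $h_s$ is a monic real polynomial of degree $d_s$ with no root in $(-\infty,0]$.
\item The roots of $h_1\cdots h_r$ have product $1$, and they are either distinct or all positive.
\end{itemize}

\begin{definition}
A representation $\pi_1(P)\to\PGL(V)$ is \emph{admissible with datum $\mathbf d$} if it is conjugate to $\rho_L$, where $L=aL_1\cdots L_r$ is an admissible product with top coefficient $b$, and $f_{L_s}=h_s$ for all $s$. We call $h_1,\dots,h_r$ its \emph{factors}.
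\end{definition}

In this case $A$ and $B$ are positive loxodromic, with $A_+=E_+$ and $B_-=E_-$. More generally, whenever $\rho(\alpha)$ and $\rho(\beta)$ are positive loxodromic, let $A,B\in\SL(V)$ be their lifts with positive eigenvalues. We call $(-1)^{n-1}A^{-1}B$ the \emph{canonical lift} of $\rho(\delta)$.

\begin{proposition}\label{prop: pants}
\begin{enumerate}
\item There is a continuous family of representations $\rho_{\mathbf d,z}$, where $\mathbf d$ is a boundary datum and $z\in\R^{(n-1)(n-2)}$, which for each $\mathbf d$ lists the conjugacy classes of admissible representations with datum $\mathbf d$ exactly once. These representations have trivial centralizer.
\item Let $\rho_i\to\rho_{\mathbf d,z}$. Suppose that the canonical lift of $\rho_i(\delta)$ has characteristic polynomial $h^i_1\cdots h^i_r$, where $h^i_s\to h_s$. Then for large $i$, we have $\rho_i=g_i\rho_{\mathbf d_i,z_i}g_i^{-1}$, where $\mathbf d_i$ has factors $h_s^i$ and $(g_i,\mathbf d_i,z_i)\to(\mathrm{id},\mathbf d,z)$.
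\item Let $(\rho_i)$ be a convergent sequence of admissible representations. Suppose that their factors converge to polynomials with no root in $(-\infty,0]$. Then along a subsequence, $\rho_i=g_i\rho_{L^i}g_i^{-1}$, where $g_i$ converges in $\PGL(V)$, and the admissible products $L^i$ have the same data as $\rho_i$ and converge factor by factor to an admissible product.
\end{enumerate}
\end{proposition}

\begin{proof}
Proof of (1). We first parameterize the admissible products with datum $\mathbf d$. The product of the entries of the top coefficient $t^s$ must be $|h_s(0)|$. So $t^1,\dots,t^{r-1}$ can be chosen freely up to scale, and then $t^r$ is determined by \eqref{eqn: b}. By Lemma \ref{lem: order two}(2), the middle coefficient of each of the $n-r$ factors of order two can also be chosen freely up to scale. The parameter space is therefore $(\R^n_{>0}/\R_{>0})^{n-1}$, which in logarithmic coordinates is a vector space of dimension $(n-1)^2$.

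Next we check that $L$ and $\mathbf d$ determine the factorization. The monodromy $C$ has a cyclic vector, either because its eigenvalues are distinct, or by Proposition \ref{prop: positivity}(3) and Lemma \ref{lem: orbit}(1). Thus for each divisor $h$ of $f_L$, the only invariant subspace with characteristic polynomial $h$ is $\ker h(C)$. It follows that
\begin{equation}\label{eqn: kernels}
\ker(L_s\cdots L_r)=\ker\,(h_s\cdots h_r)(C)
\end{equation}
for all $s$, and this determines the $L_s$.

An element that conjugates $\rho_L$ to $\rho_{L'}$ fixes $E_\pm$, so it is diagonal. Since $A$ and $A'$ have positive entries above the diagonal, it is positive diagonal, and it is trivial if $L=L'$. Conversely, a positive diagonal matrix can be viewed as a periodic sequence, and conjugating each $L_s$ by it preserves admissibility and $f_{L_s}$. This is a free action of $\R^{n-1}$ on the parameter space, by translations. We let $z$ range over a complementary subspace.

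Proof of (2). Write $\rho_{\mathbf d,z}=\rho_L$. Attracting and repelling flags vary continuously. So after conjugating by elements that tend to the identity, $\rho_i(\alpha)$ and $\rho_i(\beta)$ are upper and lower triangular, and they define periodic operators $L^i\to L$. For large $i$, the monodromy $C_i$ of $L^i$ has a cyclic vector. Hence the subspaces $\ker\,(h^i_s\cdots h^i_r)(C_i)$ of $\ker L^i$ have the same dimensions as the subspaces \eqref{eqn: kernels}, and converge to them. By Section \ref{sec: periodic}, they determine a factorization $L^i=a^iL^i_1\cdots L^i_r$ with $f_{L^i_s}=h^i_s$ and $L^i_s\to L_s$. Admissibility is an open condition, so the claim follows.

Proof of (3). Write $\rho_i=g_i\rho_{L^i}g_i^{-1}$, and let $A_i,B_i$ be the matrices of $L^i$. The lifts $g_iA_ig_i^{-1}$ and $g_iB_ig_i^{-1}$ converge in $\SL(V)$, so the spectral radius of $A_i+B_i$ is bounded. This matrix has positive entries. After conjugating by the diagonal matrix formed from its Perron eigenvector, we may assume that all of its row sums equal its spectral radius. Then the coefficients of $L^i$ are bounded. Also, $a^i$ and $b^i$ converge to positive, weakly decreasing vectors, because they are the eigenvalues of $A_i$ and $B_i$.

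The factors $L^i_s$ have non-negative coefficients and constant term $1$, so each of them is bounded entrywise by their product. After taking a subsequence, they converge. By \eqref{eqn: b}, the limiting top coefficients are positive. By Lemma \ref{lem: order two}(1), the limit $L$ is an admissible product.

We claim that the matrices $A,B$ of $L$ have no common invariant subspace $W\neq0,V$. By the Perron--Frobenius theorem for $A+B$, either $W$ or $W^\perp$ would contain a vector $v$ with positive entries. The pair $(B^T,A^T)$ preserves $W^\perp$, and it also consists of a positive upper and a positive lower triangular matrix with weakly decreasing diagonals. So we may assume that $v\in W$. The eigenvalues of $A$ are positive, so $A^kv/\|A^kv\|$ converges to an eigenvector $v'\in W$ with non-negative entries. Its eigenvalue is $a_1$, because $(A^kv)_1\geq a_1^kv_1$. The first row of the equation $Av'=a_1v'$ then forces $v'=e_1$. But $e_1$ is cyclic for $B$ by Lemma \ref{lem: orbit}(1), so $W=V$. This proves the claim.

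Finally, represent $g_i$ by matrices of norm one, and pass to a subsequence along which they converge to $g$. Since $\rho_i$ converges, $\ker g$ is invariant under $A$ and $B$. By the claim, $g$ is invertible.
\end{proof}

Let $\rho_L$ be admissible. By Lemma \ref{lem: orbit}(3), $H_0$ lies in a diamond with endpoints $A_\pm$, and $H_1$ lies in a diamond with endpoints $B_\pm$. If $f_L$ has distinct positive roots, then by Proposition \ref{prop: positivity}(3), $H_0$ also lies in a diamond with endpoints $C_\pm$. We call these the \emph{inner diamonds} of $\alpha$, $\beta$ and $\delta$. Each is invariant under the corresponding holonomy. By equivariance, inner diamonds are defined for all conjugates of these elements and for all conjugates of $\rho_L$.

\section{Hitchin components}\label{sec: component}

In this section we glue admissible representations together and prove Theorem \ref{thm: component intro}, which we restate here. Set $N=|\chi(\Sigma)|(n^2-1)-m(n-1)$.

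\begin{theorem}\label{thm: component}
$\Hit(\Sigma,\fb)$ is a connected component of $\Xc(\Sigma,\fb)$, and it is homeomorphic to $\R^N$.
\end{theorem}

\subsection{Gluing pairs of pants}\label{sec: gluing}

By our assumption on $\Sigma$, there are disjoint simple closed geodesics, which we call \emph{cuffs}, that cut $\Sigma$ into $|\chi(\Sigma)|$ pairs of pants with at most one puncture each. A two-sided cuff corresponds to two boundary curves of these pants, and a one-sided cuff is doubly covered by one boundary curve. In each pair of pants choose $\alpha,\beta,\delta$ as in Section \ref{sec: pants}, so that $\delta$ is conjugate to $\delta_j$ if it contains the $j$-th puncture. For each $j$, fix an ordered factorization $f_j=h_{j,1}\cdots h_{j,r_j}$ into monic irreducible real polynomials.

\begin{definition}\label{def: positive}
Let $t\in[0,1]$. A representation $\rho:\Gamma\to\PGL(V)$ is \emph{$t$-positive} if the following hold.
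\begin{enumerate}
\item[(a)] On the pair of pants containing the $j$-th puncture, $\rho$ is admissible with factors $h_{j,1}^{(t)},\dots,h_{j,r_j}^{(t)}$.
\item[(b)] On each pair of pants without a puncture, $\rho$ is admissible with factors $x-\lambda_1,\dots,x-\lambda_n$ for some $\lambda_1>\dots>\lambda_n>0$.
\item[(c)] For each lift of a cuff to $\Hb^2$, the inner diamonds given by its two sides are opposite.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem: gluing}
\begin{enumerate}
\item There is a continuous family $\rho_{t,z}$, with $t\in[0,1]$ and $z\in\R^N$, which for each $t$ lists the conjugacy classes of $t$-positive representations exactly once.
\item Suppose that $t_i\to t$ and $\rho_i\to\rho_{t,z}$, and that for all $j$ the canonical lift of $\rho_i(\delta_j)$ has characteristic polynomial $f_j^{(t_i)}$. Then for large $i$, $\rho_i$ is conjugate to $\rho_{t_i,z_i}$, where $z_i\to z$.
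\item If $t_i\to t$ and $\rho_i\to\rho$, and each $\rho_i$ is $t_i$-positive, then $\rho$ is $t$-positive.
\end{enumerate}
\end{lemma}

\begin{proof}
Proof of (1). For each cuff, choose the positive loxodromic conjugacy class of the corresponding boundary curve $\gamma$. This is a point of an open cone of dimension $n-1$. These choices and $t$ determine a boundary datum for each pair of pants, and Proposition \ref{prop: pants}(1) gives $(n-1)(n-2)$ further parameters for each.

For each boundary curve $\gamma$, let $\phi\in\PGL(V)$ be the element that takes $E_\pm$ to $\rho(\gamma)_\pm$ and $\Uf_+$ to the inner diamond, normalized to have unit columns. It depends continuously on the parameters. Suppose that a two-sided cuff has elements $\phi$ and $\phi'$ on its two sides. By (P2), the elements that conjugate one boundary holonomy to the other and make the inner diamonds opposite are exactly $\phi'SD\phi^{-1}$, where $D$ is positive diagonal. This gives $n-1$ more parameters. For a one-sided cuff, the holonomy must be a square root of $\rho(\gamma)$ that takes the inner diamond to its opposite, and there is exactly one such element.

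By van Kampen's theorem, these choices define a continuous family of representations that meets every $t$-positive conjugacy class. It does so exactly once, because the representations of the pants have trivial centralizers. There are $3|\chi(\Sigma)|-m$ boundary curves, so the number of parameters is
\[|\chi(\Sigma)|(n-1)(n-2)+(3|\chi(\Sigma)|-m)(n-1)=N.\]

Proof of (2). Proposition \ref{prop: pants}(2) gives (a) and (b) for large $i$, together with the convergence of the parameters of the pants and of the conjugating elements. Condition (c) is open, and the gluing parameters converge as well.

Proof of (3). Apply Proposition \ref{prop: pants}(3) to each pair of pants. For each limiting admissible product, the $A$-orbit of $H_0$ and the $B$-orbit of $H_1$ are positive sequences. If there is no puncture, so is the $C$-orbit of $H_0$, by Proposition \ref{prop: positivity}(3). Thus Lemma \ref{lem: collar} applies to every lift of a cuff. It shows that all boundary curves have positive loxodromic holonomy under $\rho$. Hence the limiting boundary data satisfy the required strict inequalities, and (a) and (b) hold. The same lemma gives (c).
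\end{proof}

\begin{lemma}\label{lem: Fuchsian}
Fuchsian representations are $0$-positive.
\end{lemma}

\begin{proof}
Let $\rho_0$ be Fuchsian, and let $P$ be one of the pairs of pants. Denote attracting and repelling fixed points in $\partial\Hb^2$ by superscripts, with $\delta^+$ the unique fixed point if $\delta$ is parabolic. Set
\begin{equation}\label{eqn: x}
x_0=\beta^-,\qquad x_1=\alpha^+,\qquad x_{j+2}=\delta\cdot x_j.
\end{equation}
The triangles $(\delta^+,x_0,x_1)$ and $(\delta^+,x_1,x_2)$ project to an ideal triangulation of $P$, which spirals to the geodesic boundary.

Consider the representations of $\pi_1(P)$ equipped with an equivariant assignment of flags to the vertices of the lifted triangulation, such that any two adjacent triangles give a positive quadruple. By \cite[Section 9]{FG}, their conjugacy classes are parameterized by positive triangle and edge invariants. The ratios of consecutive eigenvalues of $\alpha$, $\beta$ and $\delta$, in the order given by their flags, are Laurent monomials in these invariants; see also \cite{BD}. So the set $\mathcal F$ on which these ratios agree with those of $\rho_0$ is connected. It contains $\rho_0$, because the osculating flags of the Veronese curve are positive.

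Let $\mathbf d$ be the boundary datum with linear factors that is given by the eigenvalues of $\rho_0$. Admissible representations $\rho_L$ with datum $\mathbf d$ exist by Proposition \ref{prop: pants}(1), and we claim that they lie in $\mathcal F$. Assign $H_j$ to $x_j$ and $H_\infty$ to $\delta^+$. By Proposition \ref{prop: positivity}(3) and Lemma \ref{lem: orbit}, $(H_{j-1},H_j,H_{j+1},H_\infty)$ is positive for all $j$. This accounts for the edges $[x_j,\delta^+]$. It also shows that $H_\infty\in\Uf_-$ and $AH_\infty\in\Uf_+$, because $H_2\in\Uf_-$ and $AH_0\in\Uf_+$. This accounts for the edge $[x_0,x_1]$ and proves the claim.

By Proposition \ref{prop: pants}(2) and (3), the admissible representations with datum $\mathbf d$ form an open and closed subset of $\mathcal F$. Hence the restriction of $\rho_0$ to $P$ is one of them. This gives (b), and also (a) after we group the factors using Lemma \ref{lem: order two}(3). Condition (c) follows from the positivity of the Veronese curve.
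\end{proof}

\subsection{Proof of Theorem \ref{thm: component}}

\begin{proof}[Proof of Theorem \ref{thm: component}]
We first show that a representation is $\fb$-Hitchin if and only if it is $1$-positive. Let $(\rho_t)$ be a path as in Definition \ref{def: Hitchin}. Consider the set of $t$ for which $\rho_t$ is $t$-positive and the given lifts of the $\rho_t(\delta_j)$ are the canonical ones. This set contains $0$ by Lemma \ref{lem: Fuchsian}, and it is open and closed by Lemma \ref{lem: gluing}(2) and (3). So $\rho_1$ is $1$-positive. Conversely, given $z_1\in\R^N$, choose a path $(z_t)$ ending at $z_1$ such that $\rho_{0,z_0}$ is Fuchsian. The path $(\rho_{t,z_t})$, with its canonical lifts, shows that $\rho_{1,z_1}$ is $\fb$-Hitchin.

By Lemma \ref{lem: gluing}(3), $\Hit(\Sigma,\fb)$ is closed. Suppose that $\rho_i\to\rho_{1,z}$, where the classes of the $\rho_i$ lie in $\Xc(\Sigma,\fb)$. The canonical lift of $\rho_i(\delta_j)$ has characteristic polynomial $f_j(x)$ or $(-1)^nf_j(-x)$, and by continuity it is $f_j(x)$ for large $i$. So Lemma \ref{lem: gluing}(2) shows that $\Hit(\Sigma,\fb)$ is open, and that the continuous bijection $z\mapsto[\rho_{1,z}]$ has a continuous inverse.
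\end{proof}

\section{The Anosov property along shallow geodesics}\label{sec: Anosov}

In this section we prove the following version of Theorem \ref{thm: Anosov intro}.

\begin{theorem}\label{thm: Anosov}
Let $W\subset\Gamma$ be the set of shallow elements, and suppose that $f_1,\dots,f_m$ are narrow. Alternatively, let $\Sigma$ be the once-punctured torus, let $W$ be the set of elements that represent simple closed geodesics, and let $\fb$ be arbitrary. In both cases, every $\fb$-Hitchin representation $\rho$ is Anosov along $W$, with constants that are locally uniform in $\rho$. Furthermore, $\Mod(\Sigma)$ acts properly discontinuously on $\Hit(\Sigma,\fb)$.
\end{theorem}

Throughout, we fix an $\fb$-Hitchin, and thus $1$-positive, representation $\rho$.

\subsection{Products of totally non-negative matrices}

\begin{lemma}\label{lem: products}
Let $\mathcal M\subset\PGL(V)$ be a compact set of totally positive elements, and let $\mathcal N\subset\PGL(V)$ be a compact set of loxodromic, totally non-negative elements. There are $c,c'>0$ such that every product
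\[g=M_0N_1^{l_1}M_1N_2^{l_2}\cdots N_r^{l_r}M_r,\qquad M_i\in\mathcal M,\ N_i\in\mathcal N,\ l_i\geq0,\]
satisfies $\log\frac{\sigma_k}{\sigma_{k+1}}(g)\geq c\sum_{i}(l_i+1)-c'$ for all $k=1,\dots,n-1$.
\end{lemma}

\begin{proof}
Replace every matrix with its $k$-th exterior power. Then the $M_i$ have positive entries, the $N_i$ have non-negative entries, and we have to bound $\sigma_2/\sigma_1$. For a matrix $X$ with positive entries, set
\[\Delta(X)=\max_{a,b,a',b'}\log\frac{X_{ab}X_{a'b'}}{X_{ab'}X_{a'b}},\qquad \mathsf c(X)=\tanh\frac{\Delta(X)}4.\]
For other invertible matrices with non-negative entries, set $\mathsf c(X)=1$. By Birkhoff's theorem \cite{Bir}, $\mathsf c(X)$ is the Lipschitz constant of $X$ for the Hilbert metric on the positive orthant, so $\mathsf c$ is submultiplicative. Every $2\times2$ minor of $X$ is at most $4\mathsf c(X)\max X_{ab}^2$ in absolute value. Hence $\frac{\sigma_2}{\sigma_1}(X)$ is at most a constant times $\mathsf c(X)$.

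All entries of $M_{i-1}N_i^{l}M_i$ are uniformly comparable to $\sigma_1(N_i^l)$, and its $2\times2$ minors are at most a constant times $\sigma_1(N_i^l)\sigma_2(N_i^l)$. Since $N_i$ comes from a loxodromic element, $\mathsf c(M_{i-1}N_i^lM_i)$ decays exponentially in $l$. It is also at most $\mathsf c(M_i)<1$. So it is at most $e^{-2c(l+1)}$ for a uniform $c>0$. The subwords $M_{i-1}N_i^{l_i}M_i$ with $i$ odd are disjoint, and so are those with $i$ even. Therefore $\mathsf c(g)^2\leq\prod_ie^{-2c(l_i+1)}$.
\end{proof}

\subsection{A lamination and its diamonds}

In each pair of pants, define the points $x_j$ by \eqref{eqn: x}, and note that $[x_1,x_2]=\alpha^{-1}\cdot[x_0,x_1]$. Let $\mathcal L$ be the $\Gamma$-invariant geodesic lamination of $\Hb^2$ that consists of
\begin{itemize}
\item the lifts of the cuffs, which we call \emph{closed leaves},
\item the translates of $[x_0,x_1]$, for each pair of pants, and
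\item the translates of $[x_0,\delta^+]$ and $[x_1,\delta^+]$, for each pair of pants without a puncture.
\end{itemize}
We call the leaves of the last two kinds \emph{isolated}. Each complementary region is either an ideal triangle or a \emph{cusp polygon}, that is, a translate of the polygon with vertices $(x_j)_{j\in\Z}$ for a punctured pair of pants. On each side of a closed leaf, the leaves that share an endpoint with it all share the same endpoint, and they accumulate on it. We call them a \emph{fan}.

The endpoints of the leaves are fixed points of conjugates of the boundary curves. We define an equivariant map $\xi$ from these points to flags by $\xi(\gamma^\pm)=\rho(\gamma)_\pm$. Two distinct leaves are \emph{neighbors} if
\begin{enumerate}
\item[(i)] they are sides of a complementary triangle, or
\item[(ii)] they are sides $[x_j,x_{j+1}]$ and $[x_k,x_{k+1}]$ of a cusp polygon with $|j-k|\leq2$, or
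\item[(iii)] one is a closed leaf, and the other belongs to one of its fans.
\end{enumerate}

\begin{lemma}\label{lem: diamonds}
One can equivariantly assign to the two sides of each leaf $[x,y]$ a pair of opposite diamonds with endpoints $\xi(x),\xi(y)$, so that the following holds. Let $l$ and $l'$ be neighbors, and in case (ii) assume that the polynomial of the puncture is narrow. Then $\xi$ maps the three or four endpoints of $l$ and $l'$, in cyclic order, to a positive tuple. Moreover, it maps those that are not endpoints of $l$ into the diamond of the side of $l$ that contains $l'$.
\end{lemma}

\begin{proof}
To the sides of a closed leaf we assign the inner diamonds, which are opposite by Definition \ref{def: positive}(c). For the rest, we work in one pair of pants, where we may assume that $\rho=\rho_L$. Then $\xi(x_j)=H_j$.

Assign $\Uf_-$ to the side of $[x_0,x_1]$ that contains the other $x_j$, and $\Uf_+$ to its other side. By equivariance, the side of $[x_1,x_2]$ that contains the other $x_j$ receives $A^{-1}\Uf_+$. By Proposition \ref{prop: positivity}(1), we have $H_{-1},H_2\in\Uf_-$ and $H_0,H_3\in A^{-1}\Uf_+$. So for every $j$, the side of $[x_j,x_{j+1}]$ that contains $x_{j-1}$ and $x_{j+2}$ receives the diamond that contains $H_{j-1}$ and $H_{j+2}$. Case (ii) now follows from Proposition \ref{prop: positivity}(2).

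If there is no puncture, then $(C_-,H_j,\dots,H_k,C_+)$ is positive for all $j\leq k$. Assign to the two sides of $[x_j,\delta^+]$ the diamonds that contain $H_{j-1}$ and $H_{j+1}$, respectively. Case (i) follows, as does case (iii) for the axis of $\delta$.

The leaves in the fan of the axis of $\alpha$ join $\alpha^+$ to the points $\alpha^jx_0$, and also to the points $\alpha^j\delta^+$ if there is no puncture. By Lemma \ref{lem: orbit}(3), $(A_-,A^jH_0,\dots,A^kH_0,A_+)$ is positive. If there is no puncture, then $(A^{-1}H_0,C_+,H_0,A_+)=(H_2,C_+,H_0,H_1)$ is positive, so by (P2) we may insert the flags $A^jC_+$ into this tuple. In both cases, each side of a leaf of the fan has received the diamond that contains the flag of the next point of the fan on that side. Case (iii) for $\alpha$ follows from (P2). The argument for $\beta$ is the same, with the points $\beta^jx_1$ in place of $\alpha^jx_0$.
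\end{proof}

Mark one point on each cuff, and mark all of its lifts. A \emph{wall} consists of a leaf of $\mathcal L$, an ordering of its endpoints, one of its sides, and, if the leaf is closed, a marked point on it. The group $\Gamma$ acts freely on the set of walls, with finitely many orbits. For each wall $\ws$, choose a \emph{frame} $\phi(\ws)\in\PGL(V)$ that takes $E_+$ and $E_-$ to the flags of the first and second endpoints, and $\Uf_+$ to the diamond of the chosen side. Frames are unique up to right multiplication by positive diagonal matrices. We choose them so that $\phi(\eta\cdot\ws)=\rho(\eta)\phi(\ws)$, and so that they depend continuously on $\rho$.

If an oriented geodesic $\ell$ crosses a leaf, we always list the endpoint to the left of $\ell$ first, and choose the side that $\ell$ enters.

\begin{lemma}\label{lem: transitions}
Suppose that $\ell$ crosses $\ws$ and then $\ws'$, and that their leaves are neighbors as in Lemma \ref{lem: diamonds}. Then $\phi(\ws)^{-1}\phi(\ws')$ is positive upper triangular if the leaves share their left endpoint, positive lower triangular if they share their right endpoint, and totally positive otherwise.
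\end{lemma}

\begin{proof}
We may assume that $\phi(\ws)=\mathrm{id}$. Let $K_+$ and $K_-$ be the flags of the left and right endpoints of $\ws'$. If the left endpoint is shared, then $K_-=uE_-$ with $u\in U_{>0}$. The diamond of the side of $\ws'$ that contains $\ws$ contains $E_-$, so it is $u\Uf_-$. Thus $u$ is a frame for $\ws'$. The case of a shared right endpoint is symmetric.

Otherwise, $(E_-,K_-,K_+,E_+)$ is positive and $K_\pm\in\Uf_+$. So $K_-=uE_-$ and $K_+=uvE_+$ with $u\in U_{>0}$ and $v\in U^-_{>0}$. Since $E_+\in uv\Uf_-$, the totally positive matrix $uv$ is a frame for $\ws'$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: Anosov}}

\begin{proof}[Proof of Theorem \ref{thm: Anosov}]
Let $w\in W$, and let $\ell\subset\Hb^2$ be its axis. There are finitely many cuffs and their holonomies are loxodromic, so \eqref{eqn: gap} holds when $\ell$ is a closed leaf. Assume that it is not. Then $\ell$ shares no endpoint with any leaf. In what follows, all finite sets and constants are independent of $w$.

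\medskip
{\bf Step 1: A sequence of walls.} List the leaves crossed by $\ell$ in order. They accumulate only at the closed leaves in the list, along their fans. For each closed leaf in the list and each of its two fans, delete all leaves of that fan from the list, except for the one farthest from the closed leaf. At most one leaf lies in the fans of two given closed leaves, so these deletions do not conflict. What remains is a $w$-invariant sequence indexed by $\Z$.

Consecutive leaves in this sequence are neighbors. This needs checking only when $\ell$ passes through a cusp polygon. Use the upper half-plane model in which $\delta$ acts by $z\mapsto z+1$, so that $x_{j+2}=x_j+1$. Since $w$ is shallow, the endpoints of $\ell$ are at distance at most $1$. So if $\ell$ crosses $[x_j,x_{j+1}]$ and $[x_k,x_{k+1}]$ with $j<k$, then $x_k<x_{j+1}+1=x_{j+3}$, which gives $k\leq j+2$.

In the case of the torus, only neighbors of type (iii) occur. Indeed, a simple closed geodesic other than the cuff meets the pair of pants in simple arcs that join its two boundary curves. Each such arc lifts to an arc between the axes of $\alpha$ and $\beta$. These axes are separated by $[x_0,x_1]$, which belongs to the fans of both. Thus Lemma \ref{lem: transitions} applies in both cases of the theorem.

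For each pair of neighbors of type (iii), choose a marked point on the closed leaf, in a $\Gamma$-equivariant way. Each closed leaf in our sequence then receives one marked point from its predecessor and one from its successor. Replace the leaf with the walls given by all marked points from the first of these to the second, in order. We obtain a $w$-invariant sequence of walls $(\ws_i)_{i\in\Z}$, and the pairs $(\ws_{i-1},\ws_i)$ lie in finitely many $\Gamma$-orbits. Hence the \emph{steps}
\[g_i:=\phi(\ws_{i-1})^{-1}\phi(\ws_i)\]
lie in a finite set. A step along a closed leaf is positive diagonal, and every other step is described by Lemma \ref{lem: transitions}.

\medskip
{\bf Step 2: Grouping the steps.} A \emph{run} is a maximal string of consecutive steps whose walls either lie on one closed leaf, or lie on isolated leaves with a common endpoint. Runs are finite, and distinct runs have no step in common. Within a run we have $\ws_{i+2}=\gamma\cdot\ws_i$, where $\gamma$ is a non-trivial element that preserves a closed leaf. So the steps in a run are $2$-periodic, and the product of two consecutive ones is loxodromic.

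By (T1), a product $g_{i+1}\cdots g_j$ is totally positive unless the walls $\ws_i,\dots,\ws_j$ have a common endpoint. If they do, then either they are all isolated, or, by the deletions in Step 1, all of them except possibly $\ws_i$ and $\ws_j$ lie on one closed leaf. This proves the following statement.
\begin{itemize}
\item[$(*)$] A product of consecutive steps is totally positive, unless all steps other than the first and the last belong to a single run.
\end{itemize}

From each run with at least ten steps, remove the first four steps and the last four or five, so that an even number remain. Call what remains a \emph{core}. The product over a core is a power of a loxodromic, totally non-negative element from a finite set $\mathcal N$. Outside of the cores, no ten consecutive steps belong to one run. So by $(*)$, any twelve or more consecutive steps outside of the cores have totally positive product. The whole string between two consecutive cores also has totally positive product, since it starts with four steps of one run and ends with four steps of another.

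Therefore the steps outside of the cores can be divided into blocks of length at most $24$, whose products lie in a finite set $\mathcal M$ of totally positive elements. Up to bounded factors on the left and right, every product $g_{i+1}\cdots g_j$ now has the form in Lemma \ref{lem: products}. It follows that there are $c_1,c_2>0$ such that for all $i\leq j$ and all $k$,
\begin{equation}\label{eqn: wall gap}
\log\frac{\sigma_k}{\sigma_{k+1}}\big(\phi(\ws_i)^{-1}\phi(\ws_j)\big)\geq c_1(j-i)-c_2.
\end{equation}

\medskip
{\bf Step 3: Passing to the Cayley tree.} Fix representatives for the orbits of walls, and let $\eta_i\in\Gamma$ take one of them to $\ws_i$. Then $d_\Gamma(\eta_{i-1},\eta_i)$ is bounded, and $\rho(\eta_i^{-1}\eta_j)$ differs from $\phi(\ws_i)^{-1}\phi(\ws_j)$ by bounded factors. So \eqref{eqn: wall gap} holds for $\rho(\eta_i^{-1}\eta_j)$, with a larger $c_2$. On the other hand, $\log\frac{\sigma_1}{\sigma_2}(\rho(\eta))$ is at most a constant times the word length of $\eta$. Thus $(\eta_i)$ is a uniform quasi-geodesic. It is $w$-invariant, so it lies at uniformly bounded Hausdorff distance from the axis of $w$ in the Cayley tree. This gives \eqref{eqn: gap} when $\eta$ precedes $\eta'$ on the axis, and the other case follows by taking inverses. The finite sets $\mathcal M$ and $\mathcal N$ depend continuously on $\rho$, so the constants are locally uniform.

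\medskip
{\bf Step 4: Properness.} We argue as in \cite{Min}. Let $\|w\|$ be the cyclically reduced length of $w$, and let $l_\rho(w)$ be the logarithm of the ratio of the two largest moduli of eigenvalues of $\rho(w)$. Let $\mathcal K\subset\Hit(\Sigma,\fb)$ be compact. By Lemma \ref{lem: gluing}(1), it lifts to a compact set of representations. Applying \eqref{eqn: gap} to powers of $w$, we find $c>1$ such that
\[c^{-1}\|w\|\leq l_\rho(w)\leq c\|w\|\]
for all $[\rho]\in\mathcal K$ and all simple closed geodesics $w$. If $\psi\in\Mod(\Sigma)$ and both $[\rho]$ and $[\rho\circ\psi]$ lie in $\mathcal K$, then $\|\psi(w)\|\leq c^2\|w\|$ for all such $w$. Only finitely many mapping classes satisfy this bound on a finite filling collection of simple closed geodesics.
\end{proof}

\section{Applications to primitive stability}\label{sec: primitive}

In this section $\Sigma$ has one puncture, so $\Gamma\cong F_d$ with $d=1+|\chi(\Sigma)|$.

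\subsection{Primitive elements are shallow}

Given a basis of $F_d$, the \emph{Whitehead graph} of a cyclically reduced word has the basis elements and their inverses as vertices. It has an edge from $x$ to $y^{-1}$ for each cyclic subword $xy$. Whitehead's lemma \cite{Whi} states that the Whitehead graph of a primitive element is disconnected or has a cut vertex. Minsky \cite{Min} deduced from it that primitive geodesics wind boundedly often around the cusp. We need the exact bound.

\begin{proposition}\label{prop: shallow}
Every primitive element $w\in\Gamma$ is shallow.
\end{proposition}

\begin{proof}
Peripheral elements vanish in $H_1(\Sigma;\Z/2)$, so $w$ is hyperbolic. Choose $d$ disjoint geodesic arcs from the puncture to itself that cut $\Sigma$ into an ideal $2d$-gon $\Pi$. Among all such choices, take one that has the fewest intersections with the closed geodesic of $w$. The side pairings of $\Pi$ form a basis of $\Gamma$. In the corresponding Whitehead graph of $w$, the vertices are the sides of $\Pi$ and the edges are the segments of the closed geodesic in $\Pi$.

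Suppose that $w$ is not shallow. Then in some upper half-plane model where a conjugate of $\delta_1$ acts by $z\mapsto z+1$, the endpoints of the axis of $w$ are at distance greater than $1$. The arcs have $2d$ vertical lifts in each period, so the axis crosses $2d$ consecutive ones. It therefore cuts across $2d-1$ distinct corners of $\Pi$. So we may label the sides $s_1,\dots,s_{2d}$ in cyclic order, in such a way that the Whitehead graph contains the path $s_1,s_2,\dots,s_{2d}$.

In particular, the graph is connected. By Whitehead's lemma, there is an index $1<i<2d$ such that no edge joins $\{s_1,\dots,s_{i-1}\}$ to $\{s_{i+1},\dots,s_{2d}\}$. After reversing the labels if necessary, the side $\bar s_i$ that is paired with $s_i$ belongs to the second set. Let $s$ be the geodesic between two vertices of $\Pi$ that separates $s_1,\dots,s_i$ from $s_{i+1},\dots,s_{2d}$. Every segment that meets $s$ ends on $s_i$, while the segment from $s_{i-1}$ to $s_i$ does not meet $s$. Hence $s$ has fewer intersections with the closed geodesic than $s_i$ does. In particular $s\neq\bar s_i$, so $s$ is a diagonal. Cutting $\Pi$ along $s$ and gluing $s_i$ to $\bar s_i$ gives a new ideal $2d$-gon with fewer intersections, which is a contradiction.
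\end{proof}

\begin{theorem}\label{thm: primitive}
Let $f$ be a peripheral polynomial. If $f$ is narrow, or if $\Sigma$ is the once-punctured torus, then every $f$-Hitchin representation is primitive stable.
\end{theorem}

\begin{proof}
If $f$ is narrow, combine Proposition \ref{prop: shallow} with Theorem \ref{thm: Anosov}. On the once-punctured torus, every automorphism of $\Gamma$ is induced by a homeomorphism. So primitive elements represent simple closed geodesics, and the second case of Theorem \ref{thm: Anosov} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: intro}]
Let $\Sigma$ be obtained by removing one point from a closed surface of Euler characteristic $2-d$. Choose distinct angles $\theta_1,\dots,\theta_{\lfloor n/2\rfloor}\in(0,\pi/2)$ with $\theta_1/\pi$ irrational. Let $f$ have the roots $e^{\pm\sqrt{-1}\theta_k}$, together with $1$ if $n$ is odd. For every $f$-Hitchin representation $\rho$, the element $\rho(\delta_1)$ has infinite order and lies in a compact subgroup, so $\rho$ is not discrete. Now apply Theorems \ref{thm: component} and \ref{thm: primitive}.
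\end{proof}

\subsection{Explicit examples}

Let $f$ be any peripheral polynomial, with roots $\lambda_1,\dots,\lambda_n$. Define real numbers $\varepsilon_k$ by
\[\prod_{j=1}^n\big(1+\lambda_j^{1/n}T\big)=\sum_{k=0}^n\varepsilon_kT^k,\]
and set $\varepsilon_k=0$ for all other $k$. A pair of non-real roots contributes a factor $1+2\,\mathrm{Re}(\mu)T+|\mu|^2T^2$ with $|\arg\mu|<\pi/n$. The smallest eigenvalue of its matrix $J_\pi$ is $2\,\mathrm{Re}(\mu)-2|\mu|\cos(\pi/n)>0$, so this factor is admissible. Choose $a_1>\dots>a_n>0$ with product $1$, and set
\[A_{i,j}=a_i\,\varepsilon_{j-i},\qquad B_{i,j}=a_i\,\varepsilon_{n+j-i}.\]
Then $(A,B)$ is an admissible representation of a pair of pants, and both matrices have diagonal $a$.

Let $X$ and $Y$ be the upper and lower unipotent matrices with $X^{-1}AX=Y^{-1}BY=\diag(a)$. By Lemma \ref{lem: orbit}(3), $A_-\in\Uf_-$ and $B_+\in\Uf_+$. So $X^{-1}\in U_{>0}$ and $Y\in U^-_{>0}$, and the inner diamonds of $\alpha$ and $\beta$ are $X\Uf_+$ and $Y\Uf_-$. Hence for every positive diagonal matrix $D$, the formulas
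\[\rho(\gamma_1)=A,\qquad\rho(\gamma_2)=YDX^{-1}\]
define an $f$-Hitchin representation of the once-punctured torus group $F_2=\langle\gamma_1,\gamma_2\rangle$. It is primitive stable, and its commutator $\rho(\gamma_1^{-1}\gamma_2\gamma_1\gamma_2^{-1})$ has a lift with the prescribed eigenvalues $\lambda_1,\dots,\lambda_n$.

\appendix

\section{Crossing axes do not imply primitive stability}

In this appendix we prove Theorem \ref{thm: counterexample intro}. We use the fact that a complete flag lies in $\overline{\Uf_+}$ if and only if, for each of its subspaces, the non-zero Pl\"ucker coordinates have the same sign \cite{BK}.

\begin{theorem}\label{thm: counterexample}
For every $n\geq4$, there are positive loxodromic $a,b\in\PGL(V)$ such that $(b_-,a_+,b_+,a_-)$ is positive and $ab$ has a non-real eigenvalue. In particular, $a$ and $b$ do not define a primitive stable representation of $F_2$.
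\end{theorem}

\begin{proof}
For $s>0$, set
\[X=\diag(-1,-2,\dots,-n),\qquad
Y=\begin{pmatrix}0&2&s&s\\2&0&s&s\\-s&s&0&0\\s&-s&0&0\end{pmatrix}\oplus(-2\,\mathrm{Id}_{n-4}).\]
The upper left $4\times4$ block of $X+Y$ has characteristic polynomial
\[\big((x+1)(x+2)-4\big)(x+3)(x+4)+s^2.\]
Fix $s$ so large that this polynomial has no real root. The vectors
\[v_1=e_1+e_2,\quad v_2=e_3-\tfrac s2(e_1+e_2),\quad v_3=e_3-e_4,\quad v_4=e_1-e_2+s(e_3-e_4),\]
together with $v_k=e_k$ for $k>4$, form an eigenbasis of $Y$ with weakly decreasing eigenvalues $2,0,0,-2,\dots,-2$. Let $K_+$ and $K_-$ be the flags defined by $(v_1,\dots,v_n)$ and $(v_n,\dots,v_1)$. We compute that
\begin{align*}
v_1\wedge v_2&=(e_1+e_2)\wedge e_3,\\
v_1\wedge v_2\wedge v_3&=-(e_1+e_2)\wedge e_3\wedge e_4,\\
Sv_4&=e_1+e_2+s(e_3+e_4),\\
Sv_4\wedge Sv_3&=(e_1+e_2)\wedge(e_3+e_4),\\
Sv_4\wedge Sv_3\wedge Sv_2&=-s\,e_1\wedge e_2\wedge(e_3+e_4)-(e_1+e_2)\wedge e_3\wedge e_4.
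\end{align*}
It follows that $K_+$ and $SK_-$ lie in $\overline{\Uf_+}$, that is, $K_\pm\in\overline{\Uf_\pm}$.

Perturb $K_\pm$ to flags $K'_\pm\in\Uf_\pm$, and perturb the eigenvalues of $Y$ so that they are strictly decreasing. Let $Y'$ be the matrix with these eigenvalues whose eigenlines are $K_+'^{(k)}\cap K_-'^{(n-k+1)}$. If the perturbations are small, then $X+Y'$ still has a non-real eigenvalue. For $\epsilon>0$, the elements $a=\exp(\epsilon X)$ and $b=\exp(\epsilon Y')$ are positive loxodromic, and
\[(b_-,a_+,b_+,a_-)=(K'_-,E_+,K'_+,E_-)\]
is positive by (P2). For small $\epsilon$, the matrix $ab=\mathrm{Id}+\epsilon(X+Y')+O(\epsilon^2)$ has a non-real eigenvalue. The last statement holds because \eqref{eqn: gap} forces every primitive element to have loxodromic image.
\end{proof}

\end{document}
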